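\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Non-Clairvoyant Scheduling on Unrelated Machines with Release Dates: A Competitive Ratio of $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the total weighted completion time is minimized online for preemptive jobs that arrive over time at unrelated machines.
The best published deterministic competitive ratio for this problem is $3$, even when the size of each job is revealed on arrival.
We show that this barrier can be broken without any knowledge of the sizes: Proportional Fairness is $5/2$-competitive.
Against schedules that do not migrate jobs, its ratio is below $2.223$.
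The proof splits every job into infinitesimal pieces along the benchmark schedule and reduces the comparison to a scalar inequality for one machine at one time.
Pieces that the benchmark has already processed, but whose jobs the algorithm still serves, pay for the jobs that have not yet arrived.
\end{abstract}

\section{Introduction}

\IEEEPARstart{U}{nrelated} machines, on which each job has its own speed on each machine, are the standard model of a heterogeneous computing system.
Minimizing the total weighted completion time in this model with preemption and release dates, written $R\,|\,r_j,\mathrm{pmtn}\,|\sum w_jC_j$, has been studied online for three decades.
An online algorithm is called clairvoyant if it learns the size of a job at its release, and non-clairvoyant if it learns the size only at its completion.
This paper answers the question of whether a deterministic algorithm of either kind can have a competitive ratio below $3$.

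In \cite{Hall}, a clairvoyant algorithm based on geometrically growing phases is given, whose ratio is $4$ if computation is unrestricted.
In \cite{Chak}, randomization lowers the ratio to $2/\ln 2<2.886$.
These bounds are improved in \cite{BKL} to $3$ for deterministic and $1+1/\ln 2<2.443$ for randomized algorithms.
All of these guarantees require the job sizes and the exact solution of a hard offline problem in each phase.

For non-clairvoyant algorithms, it is shown in \cite{MPT} that no ratio below $2$ is possible, even on one machine with simultaneous release.
In that setting, Round Robin and its weighted version attain the ratio $2$ \cite{MPT}, \cite{KC}.
With release dates, the ratio $2$ is attained on one machine by a different rule \cite{JSSW}, and the ratio $3$ is known for weighted Round Robin on identical machines \cite{LM}.

The extension of Round Robin to unrelated machines is Proportional Fairness (PF), which maximizes the weighted sum of the logarithms of the processing rates at every moment.
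In \cite{IKM}, PF is shown to have a constant ratio under arbitrary packing constraints.
In \cite{JLM}, the ratio $4.62$ is obtained for unrelated machines with release dates.
It is also shown there that release dates push the ratio of PF strictly above $2$, already on one machine.
The closest work is \cite{JLZ}, which carries single-machine guarantees of PF over to unrelated machines and lowers the ratio under arbitrary packing constraints to $4$.
To our knowledge, no deterministic ratio below $3$ has been published for unrelated machines with release dates.

In this paper, we prove that PF is $5/2$-competitive for this problem.
We also prove the ratio $2.2225\ldots$ against benchmark schedules that keep each job on one machine.
Both results extend to jobs that may use several machines at once, up to individual limits.
We do not determine the exact ratio of PF, and $5/2$ is still slightly larger than the randomized clairvoyant bound of \cite{BKL}.

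Several ingredients come from earlier work.
Spreading the weight of a job over its processing is the mean-busy-time method of \cite{Goemans}.
The use of the market prices \cite{EG} of PF in a dual-fitting argument is from \cite{IKM}, and is continued in \cite{JLM}, \cite{JLZ}.
Separating the part of a job that is held back by its own parallelism limit is familiar from identical machines \cite{Beaumont}.
We claim no novelty for the case of simultaneous release.
The new part is the treatment of release dates.
Our dual variables depend on the work that the benchmark has finished and PF has not, and this work is discounted continuously according to how strongly its job may be held back by the parallelism limit.

Section~\ref{sec:model} describes the model and the algorithm.
Section~\ref{sec:reduction} reduces the competitive analysis to an inequality at a single time.
Sections~\ref{sec:main} and~\ref{sec:nonmig} prove the two bounds, and Section~\ref{sec:con} concludes.

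\section{System Model and Problem Formulation}\label{sec:model}

There are $M$ machines and finitely many jobs.
Job $j$ has a release date $r_j\geq 0$, a weight $w_j>0$, a size $p_j>0$, and a speed $s_{ij}\geq 0$ on machine $i$, with $\max_i s_{ij}>0$.
It may use at most $n_j\in\mathbb{N}$ machines at the same time.
The classical problem is the case $n_j=1$ for all $j$.
We write $(u)_+\triangleq\max\{u,0\}$.

\begin{definition}
An allocation is a non-negative matrix $(x_{ij})$ with
\begin{equation}\label{eq:alloc}
\sum_j x_{ij}\leq 1,\ \forall i,\qquad \sum_i x_{ij}\leq n_j,\ \forall j.
\end{equation}
It processes job $j$ at the rate $y_j\triangleq\sum_i s_{ij}x_{ij}$.
A schedule assigns an allocation measurably to each time $t\geq0$, with $x_{ij}(t)=0$ for $t<r_j$.
The completion time of job $j$ is the first time at which the integral of $y_j$ reaches $p_j$.
The cost of the schedule is the weighted sum of the completion times.
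\end{definition}

As is customary for Round Robin and PF, a fractional allocation stands for time sharing.
We denote by $C_j$ and $y_j(t)$ the completion time and the rate of job $j$ under PF.
Job $j$ is called \emph{active} at time $t$ if $r_j\leq t<C_j$.
At each release and each completion, PF switches to an optimal solution of the following convex program.

\begin{problem}\label{prob:PF}
\begin{equation}
\underset{(x_{ij})}{\text{maximize}}\ \sum_{j\text{ active}}w_j\ln\Big(\sum_i s_{ij}x_{ij}\Big)
\quad\text{subject to }x_{ij}\geq0\text{ and (\ref{eq:alloc})}.
\end{equation}
\end{problem}

Neither the sizes nor the future jobs appear in Problem~\ref{prob:PF}, so PF is online and non-clairvoyant.
We use only the following standard property of its solution.

\begin{lemma}\label{lem:prices}
At each time, there are prices $\lambda_i\geq0$ for the machines and $\mu_j\geq0$ for the active jobs such that
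\begin{equation}\label{eq:prices}
\frac{w_js_{ij}}{y_j}\leq\lambda_i+\mu_j,\ \forall i,j,
\qquad
\sum_i\lambda_i+\sum_j n_j\mu_j=\sum_{j\text{ active}}w_j.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The optimal rates are positive and the constraints are linear, so Karush--Kuhn--Tucker multipliers $\lambda_i$ and $\mu_j$ exist for (\ref{eq:alloc}).
Stationarity gives the inequality, with equality whenever $x_{ij}>0$.
Multiply it by $x_{ij}$ and sum over $i$ and $j$.
The left side becomes $\sum_jw_j$, and the right side becomes $\sum_i\lambda_i+\sum_jn_j\mu_j$ by complementary slackness.
\end{IEEEproof}

We compare PF with an arbitrary schedule of finite cost, called the \emph{benchmark}.
The usual decomposition argument \cite{LL} puts it into a convenient form.

\begin{lemma}\label{lem:integral}
We may assume that the benchmark uses $0$--$1$ allocations, changes them finitely often, and assigns a job only while it is unfinished and only to machines on which its speed is positive.
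This does not enlarge the set of machines that any job visits.
\end{lemma}

\begin{IEEEproof}
Cut the time axis at all release dates and benchmark completion times.
In each bounded interval, the average allocation satisfies (\ref{eq:alloc}).
These bipartite constraints define an integral polytope, so the average is a finite convex combination of $0$--$1$ allocations with supports inside its own.
Run them one after another for the corresponding fractions of the interval.
Each job then receives the same work in each interval, so no completion time increases.
Finally, delete the assignments that do no useful work.
\end{IEEEproof}

\section{Reduction to an Inequality at a Single Time}\label{sec:reduction}

Fix a benchmark as in Lemma~\ref{lem:integral}, with completion times $C_j^*$.
To prove the ratio $1/b$, where $0<b\leq1/2$, we use the constants
\begin{equation}
a\triangleq b+\tfrac12,\qquad c\triangleq 1-b,\qquad\text{so that}\quad a+c=\tfrac32.
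\end{equation}

\subsection{Pieces of the Benchmark}

Let $\mathcal{J}\triangleq\{j:C_j\geq C_j^*\}$.
The other jobs finish earlier under PF than in the benchmark, and they will be accounted for separately.

\begin{definition}
A piece is a pair $e=(i,\sigma)$ such that the benchmark runs a job $j\in\mathcal{J}$ on machine $i$ at time $\sigma$.
The pieces carry the weight measure
\begin{equation}\label{eq:omega}
d\omega\triangleq\frac{w_js_{ij}}{p_j}\,d\sigma.
\end{equation}
The set of pieces on machine $i$ whose jobs are active at time $t$ is denoted by $\mathcal{A}_i(t)$.
\end{definition}

Inside an integral over pieces, $j$ always denotes the job of the piece.
The pieces of job $j$ have total weight $w_j$.
We need three functions of time:
\begin{itemize}
\item $R_i(t)$ is the weight of the pieces $(i,\sigma)$ with $\sigma>t$.
\item $Q_i(t)$ is the weight of those among them whose jobs satisfy $r_j\leq t$. These pieces are called \emph{pending} at time $t$.
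\item $B_j(t)$ is the weight of the pieces of job $j$ with $\sigma<t$.
\end{itemize}
Since $C_j\geq C_j^*$ on $\mathcal{J}$, every pending piece belongs to $\mathcal{A}_i(t)$.
Up to a null set, $\mathcal{A}_i(t)$ therefore consists of the pending pieces and of some pieces with $\sigma<t$, which we call \emph{overdue} at time $t$.
The benchmark has processed an overdue piece, while PF is still working on its job.

\begin{lemma}\label{lem:nested}
Fix a machine and a time $t$.
\begin{itemize}
\item[(a)] If $\sigma<t$, every piece that is overdue at $t$ and processed before $\sigma$ is also overdue at $\sigma$.
\item[(b)] If $\sigma>t$, every piece that is pending at $t$ and processed after $\sigma$ is also pending at $\sigma$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
In (a), the job of the piece satisfies $r_j\leq\sigma<t<C_j$.
In (b), it satisfies $r_j\leq t<\sigma$.
\end{IEEEproof}

\subsection{A Sufficient Condition}

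We will choose bounded measurable functions $\beta_i(t)\geq0$ that vanish whenever $R_i(t)=0$.
A piece $e=(i,\sigma)$ of job $j$ then receives a machine charge and a job charge, defined respectively as
\begin{equation}
z_e\triangleq\beta_i(\sigma),\qquad h_e\triangleq B_j(\sigma)/n_j.
\end{equation}

\begin{proposition}\label{prop:cert}
Suppose that, for every time $t$ and all positive numbers $\lambda_i$ and $\mu_j$,
\begin{multline}\label{eq:cert}
\sum_i\left[\beta_i(t)-cR_i(t)-bQ_i(t)+\int_{\mathcal{A}_i(t)}\left(a-\frac{z_e+h_e}{\lambda_i+\mu_j}\right)d\omega\right]\\
\leq\frac12\Big(\sum_i\lambda_i+\sum_jn_j\mu_j\Big).
\end{multline}
Then $b\sum_jw_jC_j\leq\sum_jw_jC_j^*$.
\end{proposition}

\begin{IEEEproof}
Define
\begin{equation}
G(t)\triangleq\sum_i\int_{\mathcal{A}_i(t)}(z_e+h_e)\frac{y_j(t)}{w_js_{ij}}\,d\omega.
\end{equation}
The integral of $y_j$ over $[r_j,C_j)$ is $p_j$.
By (\ref{eq:omega}), $\int_0^\infty G(t)\,dt$ is thus the integral of $z_e+h_e$ over all pieces with respect to $d\sigma$.
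At any time, a machine runs at most one piece and job $j$ has at most $n_j$ running pieces.
Hence,
\begin{equation}
\int_0^\infty G(t)\,dt\leq\int_0^\infty\Big(\sum_i\beta_i(t)+\sum_{j\in\mathcal{J}:\,C_j^*>t}B_j(t)\Big)dt.
\end{equation}
The total weight of the jobs in $\mathcal{J}$ with $C_j^*>t$ equals $\sum_iR_i(t)+\sum_{j\in\mathcal{J}:\,C_j^*>t}B_j(t)$.
It follows that
\begin{equation}\label{eq:lower}
\int_0^\infty\Big(G(t)+\sum_i\big(R_i(t)-\beta_i(t)\big)\Big)dt\leq\sum_{j\in\mathcal{J}}w_jC_j^*.
\end{equation}

Now fix $t$.
Take the prices of Lemma~\ref{lem:prices}, with $\mu_j=0$ for inactive jobs, and add $\epsilon>0$ to all of them.
By (\ref{eq:prices}), every piece in $\mathcal{A}_i(t)$ satisfies $y_j/(w_js_{ij})\geq1/(\lambda_i+\mu_j)$.
Also, $cR_i+bQ_i=R_i-b(R_i-Q_i)$, and $\sum_i(R_i-Q_i)$ is the weight of the unreleased jobs in $\mathcal{J}$.
Applying (\ref{eq:cert}) and letting $\epsilon\to0$, we obtain
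\begin{equation}
b\sum_{j\in\mathcal{J}:\,r_j>t}w_j+a\sum_{j\in\mathcal{J}\text{ active}}w_j-\frac12\sum_{j\text{ active}}w_j
\leq G(t)+\sum_i\big(R_i(t)-\beta_i(t)\big).
\end{equation}
Integration over $t$, combined with (\ref{eq:lower}) and $a-1/2=b$, yields
\begin{equation}
b\sum_{j\in\mathcal{J}}w_jC_j-\frac12\sum_{j\notin\mathcal{J}}w_j(C_j-r_j)\leq\sum_{j\in\mathcal{J}}w_jC_j^*.
\end{equation}
Each $j\notin\mathcal{J}$ satisfies $bC_j+(C_j-r_j)/2\leq C_j<C_j^*$.
Adding these inequalities with the weights $w_j$ completes the proof.
\end{IEEEproof}

\section{Competitive Ratio against Arbitrary Schedules}\label{sec:main}

Throughout this section and the appendices, we set
\begin{equation}
b=\tfrac25,\qquad c=\tfrac35,\qquad a=\tfrac9{10},\qquad d\triangleq\tfrac13,\qquad\nu\triangleq c+d=\tfrac{14}{15}.
\end{equation}

\subsection{Choice of the Charges}

When nothing is pending or overdue, (\ref{eq:cert}) permits only the charge $cR_i(t)$.
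Overdue pieces with a large charge make the integrand in (\ref{eq:cert}) negative when the prices are low.
We use this surplus to raise the charges of later pieces.
However, a job with a high price $\mu_j$ can cancel the surplus on every machine that it visits in the benchmark.
We therefore count a piece only to the extent that its job charge is small compared with the weight behind it.

\begin{definition}
The discount of a piece $e=(i,\sigma)$ is
\begin{equation}
\theta_e\triangleq\frac{\nu R_i(\sigma)}{\nu R_i(\sigma)+h_e}\in(0,1],
\end{equation}
where the null set of pieces with $R_i(\sigma)=0$ is ignored.
Let $P_i(t)$ be the integral of $\theta_e\,d\omega$ over the pieces on machine $i$ that are overdue at $t$.
We choose
\begin{equation}\label{eq:beta}
\beta_i(t)\triangleq\max\big\{Q_i(t),\ cR_i(t)+\min\{cP_i(t),\,dR_i(t)\}\big\}.
\end{equation}
\end{definition}

The term $n_j\mu_j/2$ in (\ref{eq:cert}) is distributed among the pieces of job $j$ by the function
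\begin{equation}
\psi(x)\triangleq(a-x)_++c\big(1-\sqrt{x/\nu}\big)_+^2,\qquad x\geq0.
\end{equation}
Its integral is $a^2/2+c\nu/6=299/600<1/2$.
Under $\omega$, the value $B_j(\sigma)$ is distributed over the pieces of job $j$ as Lebesgue measure on $[0,w_j]$.
Consequently,
\begin{equation}\label{eq:jobbudget}
\int_{\text{pieces of }j}\psi\Big(\frac{h_e}{\mu_j}\Big)d\omega=\int_0^{w_j}\psi\Big(\frac{B}{n_j\mu_j}\Big)dB\leq\frac{n_j\mu_j}{2}.
\end{equation}

\subsection{Two Scalar Inequalities}

Define the decreasing function
\begin{equation}
\ell(u)\triangleq
\begin{cases}
a-u,&0<u\leq a,\\
-c\,(1-a/u),&u\geq a,
\end{cases}
\end{equation}
and note that $\ell(u)\leq(a-u)_+$.
The first lemma eliminates the job price from the contribution of a piece.

\begin{lemma}\label{lem:piece}
For $\lambda,\mu>0$ and $z,h\geq0$, let
\begin{equation}\label{eq:L}
L\triangleq a-\frac{z+h}{\lambda+\mu}-\psi\Big(\frac h\mu\Big).
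\end{equation}
\begin{itemize}
\item[(a)] We always have $L\leq(a-z/\lambda)_+$.
\item[(b)] If $R>0$, $cR\leq z\leq\nu R$, and $\theta=\nu R/(\nu R+h)$, then
\begin{equation}
L\leq(1-\theta)\,(a-\nu R/\lambda)_++\theta\,\ell(z/\lambda).
\end{equation}
\end{itemize}
\end{lemma}

\begin{IEEEproof}
The proof is in Appendix~A.
\end{IEEEproof}

The second lemma sums these bounds over a machine, for an arbitrary pattern of discounts.

\begin{lemma}\label{lem:machine}
Let $R\geq0$ and let $\theta:[R,\infty)\to[0,1]$ be integrable.
Put
\begin{align}
P(x)&\triangleq\int_x^\infty\theta(x')\,dx',\qquad z(x)\triangleq\min\{c(x+P(x)),\,\nu x\},\\
\Lambda(x)&\triangleq(1-\theta(x))(a-\nu x)_++\theta(x)\,\ell(z(x)).
\end{align}
Then
\begin{align}
\int_R^\infty\Lambda(x)\,dx+\int_0^R(a-\nu x)_+\,dx&\leq\frac12,\label{eq:m1}\\
\int_R^\infty\Lambda(x)\,dx+\min\{cP(R),\,dR\}+\int_0^R\Big(\frac12-x\Big)_+dx&\leq\frac12.\label{eq:m2}
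\end{align}
\end{lemma}

\begin{IEEEproof}
The proof is in Appendix~B.
\end{IEEEproof}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For all speeds, weights, sizes, release dates, and parallelism limits, the cost of PF is at most $5/2$ times the cost of any schedule.
\end{theorem}

\begin{IEEEproof}
We verify (\ref{eq:cert}) for the choice (\ref{eq:beta}).
Fix $t$ and positive prices.
Let $L_e$ be the quantity (\ref{eq:L}) evaluated at $(z_e,h_e,\lambda_i,\mu_j)$.
By (\ref{eq:jobbudget}) and $\psi\geq0$, it suffices to show for each machine $i$ that
\begin{equation}\label{eq:local}
\beta-cR-bQ+\int_{\mathcal{A}_i(t)}L_e\,d\omega\leq\frac{\lambda_i}2,
\end{equation}
where $\beta$, $R$, and $Q$ stand for $\beta_i(t)$, $R_i(t)$, and $Q_i(t)$.
Dividing all weights, charges, and prices by $\lambda_i$ leaves $L_e$ and $\theta_e$ unchanged, so we may assume $\lambda_i=1$.

First, consider the overdue pieces.
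Label each piece $(i,\sigma)$ with $\sigma<t$ by $x=R_i(\sigma)\geq R$, so that $\omega$ becomes Lebesgue measure in $x$.
Set $\theta(x)=\theta_e$ if $x$ labels a piece $e$ that is overdue at $t$, and $\theta(x)=0$ otherwise.
In the notation of Lemma~\ref{lem:machine}, we then have $P(R)=P_i(t)$.
For an overdue piece $e=(i,\sigma)$ with label $x$, Lemma~\ref{lem:nested}-(a) gives $P_i(\sigma)\geq P(x)$, and hence $z_e\geq z(x)$.
Now $L$ is decreasing in $z$, and $cx\leq z(x)\leq\nu x$.
Lemma~\ref{lem:piece}-(b) therefore gives $L_e\leq\Lambda(x)$.
At all other $x\geq R$, we have $\Lambda(x)=(a-\nu x)_+\geq0$.
Thus, the overdue pieces contribute at most $\int_R^\infty\Lambda(x)\,dx$ to (\ref{eq:local}).

Next, label each pending piece by the weight $x\in[0,Q]$ of the pending pieces processed after it.
By Lemma~\ref{lem:nested}-(b), we have $z_e\geq Q_i(\sigma)\geq x$.
By Lemma~\ref{lem:piece}-(a), the pending pieces contribute at most $\int_0^Q(a-x)_+\,dx$.

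There are two cases in (\ref{eq:beta}).
If $\beta=Q$, then $\beta-cR-bQ=c(Q-R)\leq0$, and $\int_0^Q(a-x)_+\,dx\leq\int_0^R(a-\nu x)_+\,dx$.
So (\ref{eq:local}) follows from (\ref{eq:m1}).
Otherwise, $\beta-cR=\min\{cP(R),dR\}$, and
\begin{equation}
\int_0^Q(a-x)_+\,dx-bQ\leq\int_0^Q(a-b-x)_+\,dx\leq\int_0^R\Big(\frac12-x\Big)_+dx.
\end{equation}
So (\ref{eq:local}) follows from (\ref{eq:m2}).
Proposition~\ref{prop:cert} with $b=2/5$ now proves the theorem.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:main} holds for every realization of the input.
For random sizes and release dates with any joint distribution, the expected cost of PF is therefore at most $5/2$ times that of any policy, including one that knows the realization in advance.
\end{remark}

\section{Competitive Ratio against Non-Migratory Schedules}\label{sec:nonmig}

The discounts were needed because the benchmark may spread one job over many machines.
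Without this freedom, the job prices can be absorbed into the machine prices, and more of the surplus can be used.

\begin{theorem}\label{thm:nonmig}
Let $E\triangleq\exp\big(\arccos(1/8)/\sqrt7\big)$.
The cost of PF is at most
\begin{equation}
\frac{E+1}{E-1/2}=2.2225\ldots
\end{equation}
times the cost of any schedule in which each job $j$ visits at most $n_j$ different machines in total.
\end{theorem}

For $n_j=1$, the benchmarks in Theorem~\ref{thm:nonmig} are all non-migratory schedules, including the non-preemptive ones, while PF itself may migrate jobs.
For fully parallelizable jobs, i.e., $n_j\geq M$, they are all schedules.

In this section, $b=(E-1/2)/(E+1)$, which is equivalent to $a=cE$.
The charge is built from the following function.

\begin{lemma}\label{lem:curve}
There is a concave function $\zeta:[0,1]\to[0,\infty)$ such that, with $H(p)\triangleq\int_0^p\zeta$ and $p_0\triangleq1-a/2$,
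\begin{itemize}
\item[(a)] $\zeta(p)=c(1-p)-ap+\sqrt{3H(p)/2}$ for $p\leq p_0$, and $\zeta(p)=1-p$ for $p\geq p_0$;
\item[(b)] $2H(p)+(1-p)^2\geq a^2$ for all $p$, with equality for $p\geq p_0$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $\alpha=\sqrt7\,\tau/2$, and let $\tau$ range from $0$ to the value at which $\alpha=\arccos(1/8)$.
The functions
\begin{equation}
v=\frac{2c}{\sqrt7}\,e^{\tau/2}\sin\alpha,\qquad
\xi=c\,e^{\tau/2}\Big(\cos\alpha-\frac{\sin\alpha}{\sqrt7}\Big)
\end{equation}
satisfy $dv/d\tau=\xi+v$ and $d\xi/d\tau=-2v$.
Since $a=cE$, the point $(\xi,v)$ moves from $(c,0)$ to $(-a/4,3a/4)$.
Put $p=\frac23(c-\xi)$.
Then $dp/d\tau=4v/3$, so $p$ increases from $0$ to $p_0$.
Define $\zeta(p)\triangleq\xi+v$ on this range.
We obtain $H=2v^2/3$, and the first formula in (a) follows from $\xi=c-3p/2$ and $a+c=3/2$.

The derivative $\zeta'(p)=\frac34(\xi/v-1)$ is decreasing, because $\xi/v=(\sqrt7\cot\alpha-1)/2$.
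At $p_0$, we have $\zeta'=-1$ and $\zeta=a/2=1-p_0$.
Extending $\zeta$ by $1-p$ therefore gives a concave function with $\zeta(p)\leq1-p$.
It is non-negative because $\zeta(0)=c$ and $\zeta(1)=0$.
Hence, $2H(p)+(1-p)^2$ is non-increasing, and it is constant on $[p_0,1]$.
Its value at $p_0$ is $3a^2/4+a^2/4=a^2$, which proves (b).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:nonmig}]
Define $\varphi(R,P)\triangleq(R+P)\,\zeta\big(P/(R+P)\big)$, with $\varphi(0,0)=0$.
This function is concave, positively homogeneous, and non-negative.
It is therefore superadditive, and hence non-decreasing in each argument.
Let $P_i(t)$ now be the undiscounted weight of the overdue pieces on machine $i$, and choose
\begin{equation}
\beta_i(t)\triangleq\max\{Q_i(t),\ \varphi(R_i(t),P_i(t))\}.
\end{equation}

Given positive prices, let $\tilde\lambda_i$ be $\lambda_i$ plus the sum of $\mu_j$ over the jobs that visit machine $i$ in the benchmark.
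By assumption, $\sum_i\tilde\lambda_i\leq\sum_i\lambda_i+\sum_jn_j\mu_j$.
Every piece on machine $i$ satisfies $(z_e+h_e)/(\lambda_i+\mu_j)\geq z_e/\tilde\lambda_i$.
Fix $i$ and $t$, drop them from the notation, and put $Z\triangleq\int_{\mathcal{A}_i(t)}z_e\,d\omega$.
Since $Z/\tilde\lambda_i+\tilde\lambda_i/2\geq\sqrt{2Z}$, condition (\ref{eq:cert}) follows from
\begin{equation}\label{eq:goal2}
\sqrt{2Z}\geq a(P+Q)+\beta-cR-bQ.
\end{equation}
This is trivial if $R+P=0$, so we normalize to $R+P=1$.

Consider an overdue piece $(i,\sigma)$ that is preceded by overdue weight $p\in[0,P]$.
It has $R_i(\sigma)\geq1-p$, and $P_i(\sigma)\geq p$ by Lemma~\ref{lem:nested}-(a).
So its charge is at least $\zeta(p)$.
By Lemma~\ref{lem:nested}-(b), the pending pieces contribute at least $Q^2/2$ to $Z$.
Thus, $2Z\geq2H(P)+Q^2$.
We distinguish three cases.

If $\beta=Q$, the right side of (\ref{eq:goal2}) equals $a-\frac32(R-Q)$.
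The triangle inequality and Lemma~\ref{lem:curve}-(b) give
\begin{equation}
\sqrt{2H(P)+Q^2}\geq\sqrt{2H(P)+R^2}-(R-Q)\geq a-(R-Q),
\end{equation}
which suffices because $Q\leq R$.

If $\beta=\zeta(P)$ and $P\leq p_0$, the right side equals $\frac{\sqrt3}{2}\sqrt{2H(P)}+\frac12Q$.
This is at most $\sqrt{2H(P)+Q^2}$ by the Cauchy--Schwarz inequality.

If $\beta=\zeta(P)$ and $P>p_0$, then $\beta=R<a/2$ and $2H(P)=a^2-R^2$.
The right side equals $a-(R-Q)/2$, and
\begin{equation}
a^2-R^2+Q^2-\Big(a-\frac{R-Q}2\Big)^2=(R-Q)\Big(a-\frac{5R+3Q}4\Big)\geq0.
\end{equation}
So (\ref{eq:goal2}) holds in all cases, and Proposition~\ref{prop:cert} applies.
\end{IEEEproof}

\section{Conclusions and Future Work}\label{sec:con}

We have shown that the ratio $3$ can be beaten deterministically for online preemptive scheduling on unrelated machines, and that job sizes are not needed to do so.
PF has the ratio at most $5/2$ against arbitrary schedules and below $2.223$ against non-migratory schedules.

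The exact ratio of PF remains open.
It is strictly greater than $2$ by \cite{JLM} and at most $5/2$ by Theorem~\ref{thm:main}.
In our analysis, the gap between the two theorems arises from jobs that the benchmark spreads over more machines than they can use at once.
We do not know whether such jobs really make PF worse, or whether the bound of Theorem~\ref{thm:nonmig} holds against all schedules.

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:piece}}

We first show that
\begin{equation}\label{eq:A1}
L\leq\frac{a\lambda-z}{\lambda+h/a}\qquad\text{for }z\leq a\lambda.
\end{equation}
If $\mu\leq h/a$, this follows from $\psi\geq0$ by replacing $\mu$ with $h/a$ in the fraction in (\ref{eq:L}).
If $\mu>h/a$, we use $\psi(h/\mu)\geq a-h/\mu$ to get
\begin{equation}
L\leq\frac h\mu-\frac{z+h}{\lambda+\mu}=\frac{\lambda h/\mu-z}{\lambda+\mu}\leq\frac{a\lambda-z}{\lambda+h/a}.
\end{equation}
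Part (a) follows from (\ref{eq:A1}), because $L$ is decreasing in $z$.

For part (b), put $S=\nu R$ and suppose first that $z\leq a\lambda$.
With $\theta'=a\lambda/(a\lambda+h)$, inequality (\ref{eq:A1}) reads $L\leq\theta'\ell(z/\lambda)$.
If $S\geq a\lambda$, then $\theta'\leq\theta$, and we are done.
If $S<a\lambda$, then
\begin{equation}
(\theta'-\theta)\,\ell(z/\lambda)=(1-\theta)\,\frac{a\lambda-S}{a\lambda+h}\cdot\frac{a\lambda-z}{\lambda}\leq(1-\theta)\Big(a-\frac S\lambda\Big),
\end{equation}
and we are done again.

Now suppose that $z>a\lambda$, so that $S>a\lambda$ as well.
Put
\begin{equation}
f=1-\frac{a\lambda}{z},\qquad u=\theta f,\qquad A=a+cu,\qquad z'=z-A\lambda.
\end{equation}
Here $0<u<\theta\leq1$, and we must show that $L\leq-cu$.
Since $c\leq a$, we have $c\lambda\leq z(1-f)$, and hence
\begin{equation}\label{eq:A2}
z'=zf-cu\lambda\geq zf\,(1-\theta+u)\geq0.
\end{equation}
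Moreover,
\begin{equation}
\frac{z+h}{\lambda+\mu}=\frac{A\lambda+(z'+h)}{\lambda+\mu}\geq\min\Big\{A,\ \frac{z'+h}{\mu}\Big\}.
\end{equation}
If the minimum is $A$, then $L\leq-cu$ immediately.
Otherwise, put $g=\sqrt{h/(\nu\mu)}$.
Because $h/\mu+(a-h/\mu)_+\geq a$, it suffices to prove
\begin{equation}\label{eq:A3}
\frac{z'}\mu+c\,(1-g)_+^2\geq cu.
\end{equation}
This is clear if $h=0$.
If $h>0$, then $\theta<1$ and $z\geq cR=(c/\nu)\,h\theta/(1-\theta)$.
Also, $(1-\theta+u)(1-u)=1-\theta+u(\theta-u)\geq1-\theta$.
Thus, (\ref{eq:A2}) gives
\begin{equation}
\frac{z'}\mu\geq cg^2u\,\frac{1-\theta+u}{1-\theta}\geq cg^2\,\frac u{1-u}.
\end{equation}
The function $g^2u/(1-u)+(1-g)_+^2$ of $g\geq0$ has its minimum value $u$ at $g=1-u$.
This proves (\ref{eq:A3}).

\subsection{Proof of Lemma~\ref{lem:machine}}

Put $k(x)=\ell(z(x))-(a-\nu x)_+$ and $I=\int_R^\infty\theta(x)k(x)\,dx$.
Then
\begin{equation}\label{eq:B0}
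\int_R^\infty\Lambda(x)\,dx=I+\int_R^\infty(a-\nu x)_+\,dx.
\end{equation}

\emph{Proof of (\ref{eq:m1}).}
If $z(x)=\nu x$ or $z(x)\geq a$, then $k(x)\leq0$.
On the set $D=\{x\geq R:k(x)>0\}$, we therefore have $z(x)=c(x+P(x))<a$.
With $x_0=a/\nu$, it follows that
\begin{equation}
k(x)=m-cP(x)-V(x)\quad\text{on }D,
\end{equation}
where
\begin{equation}
m=\frac{ad}{\nu}=\frac9{28},\qquad V(x)=\max\{c\,(x-x_0),\ d\,(x_0-x)\}.
\end{equation}
Let $p=\int_D\theta$.
Since $P(x)\geq\int_{D\cap[x,\infty)}\theta$, we have $\int_D\theta P\geq p^2/2$.
The set $\{V\leq v\}$ has length $v(1/c+1/d)=14v/3$, and $\theta\leq1$.
Hence,
\begin{equation}
\int_D\theta V\geq\int_0^\infty\Big(p-\frac{14v}3\Big)_+dv=\frac3{14}\cdot\frac{p^2}2.
\end{equation}
Since $c+3/14=57/70$, we obtain
\begin{equation}
I\leq\frac9{28}\,p-\frac{57}{70}\cdot\frac{p^2}2\leq\frac{135}{2128}<0.0635.
\end{equation}
Also, $\int_0^\infty(a-\nu x)_+\,dx=a^2/(2\nu)=243/560<0.4340$.
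Thus,
\begin{equation}\label{eq:B1}
I+\frac{a^2}{2\nu}<\frac12,
\end{equation}
which is (\ref{eq:m1}) by (\ref{eq:B0}).

\emph{Proof of (\ref{eq:m2}).}
Put $\Delta=\min\{cP(R),dR\}$ and $\varrho=\Delta/d=3\Delta$, so that $\varrho\leq R$.

Suppose first that $\varrho\leq3/4$.
The function
\begin{equation}
\Phi(x)=\int_x^\infty(a-\nu x')_+\,dx'+\int_0^x\Big(\frac12-x'\Big)_+dx'
\end{equation}
is non-increasing, and $\Phi(0)=a^2/(2\nu)$.
The left side of (\ref{eq:m2}) equals $I+\Phi(R)+\Delta$, which is at most $I+\Phi(\varrho)+\varrho/3$.
Now,
\begin{equation}
\Phi(0)-\Phi(\varrho)-\frac\varrho3=\int_0^\varrho\Big(a-\nu x-\Big(\frac12-x\Big)_+-\frac13\Big)dx.
\end{equation}
The integrand is $(1+x)/15$ on $[0,1/2]$ and $(17-28x)/30$ on $[1/2,3/4]$.
It changes sign once, from positive to negative, and its integral over $[0,3/4]$ is $3/80>0$.
So the integral is non-negative for all $\varrho\leq3/4$, and (\ref{eq:m2}) follows from (\ref{eq:B1}).

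Suppose next that $\varrho>3/4$.
Put
\begin{equation}
z_0=\nu\varrho>\frac7{10},\qquad p_1=\frac\Delta c=\frac{25}{42}\,z_0,\qquad
q(x)=\big(a-z_0-c(x-\varrho)\big)_+.
\end{equation}
Since $P(R)\geq p_1>0$ and $P$ decreases continuously to zero, there is an $x_1\geq R$ with $P(x_1)=p_1$.
For all $x\geq\varrho$, we have $\nu x\geq z_0+c(x-\varrho)$, and hence $(a-\nu x)_+\leq q(x)$.

For $R\leq x\leq x_1$, we also have $c(x+P(x))\geq cx+\Delta=z_0+c(x-\varrho)$.
So $z(x)\geq z_0+c(x-\varrho)$, and $\Lambda(x)\leq q(x)$ on this interval.

Because $\theta\leq1$, the function $z$ is non-decreasing.
For $x>x_1$, we thus have $z(x)\geq z_0$, and $\Lambda(x)\leq q(x)+\theta(x)\ell(z_0)$.
Integrating the two bounds shows that the left side of (\ref{eq:m2}) is at most
\begin{equation}\label{eq:B2}
\frac{(a-z_0)_+^2}{2c}+p_1\big(\ell(z_0)+c\big)+\frac18.
\end{equation}
The product $z_0(\ell(z_0)+c)$ equals $z_0(3/2-z_0)$ for $z_0\leq a$, and it equals $ac=27/50$ for $z_0\geq a$.
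In both cases it is at most $9/16$.
Therefore, (\ref{eq:B2}) is at most
\begin{equation}
\frac1{30}+\frac{25}{42}\cdot\frac9{16}+\frac18<0.494,
\end{equation}
which completes the proof.

\end{document}
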